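\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CFB}{\mathbb{C}_{FB}}
\newcommand{\Ro}{\mathcal{R}_o}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\rc}{\mathrm{c}}
\allowdisplaybreaks

\begin{document}
\title{On the Capacity Region of the MIMO Interference Channel with Feedback: One Bit per Stream and a Vanishing Gap at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-user Gaussian MIMO interference channel with output feedback, where user $i$ has $M_i$ transmit and $N_i$ receive antennas. Its capacity region is determined to within $\max_i\min(M_i,N_i)$ bits per user, for all channel matrices and under general power constraints. The previous gap was $N_1+N_2+\max(N_1,N_2)$ bits. For single antennas our gap is one bit, where two bits were known. A new converse shows that the outer bound used for these results can be loose by $0.694$ bits per stream. With that converse, we determine the capacity region for square invertible channel matrices and generic SNR exponents up to a gap that tends to zero at high SNR.
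\end{abstract}

\section{Introduction}
The capacity region of the Gaussian interference channel (IC) is unknown, and much of what is understood about it comes from approximations that hold uniformly in the channel gains. Without feedback, the single-input single-output (SISO) region is known to within one bit \cite{ETW}, and constant gaps are available for multiple-input multiple-output (MIMO) channels \cite{TT,KV}. This paper concerns the MIMO IC in which each transmitter causally observes the output of its own receiver.

Linear feedback codes for the IC were introduced by Kramer \cite{Kramer} and refined by Truong and Yamamoto \cite{TY}. Suh and Tse \cite{ST} found the SISO capacity region to within two bits, and the symmetric capacity to within one bit. Other feedback configurations and noisy feedback are treated in \cite{Sahai,Quintero}, with larger gaps. For the MIMO IC, Ashraphijuo, Aggarwal and Wang \cite{AAW} obtained a gap of $N_1+N_2+\max(N_1,N_2)$ bits, where $N_i$ is the number of antennas at receiver $i$. To our knowledge, the gaps of \cite{ST} and \cite{AAW} are the best available for the whole region.

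Our first main result is a gap of one bit per stream (Theorem \ref{thm:gap}). User $i$ loses at most $N_i$ bits, and also at most $\max_k\min(M_k,N_k)$ bits, where $M_k$ is the number of antennas at transmitter $k$. With $m$ antennas at every node, the gap drops from $3m$ to $m$. It is one bit for the SISO IC, and it remains one bit whenever each user has a single antenna at one end of its link. For comparison, the MIMO relay channel is known to within one bit per stream of its source-to-relay link \cite{JK}.

The improvement requires a new scheme. In \cite{ST,AAW}, private signals arrive at the unintended receiver at the noise level, and each user pays for this twice. Its own private signal disturbs the decoding of its common message by the other transmitter, and the other user's private signal doubles the noise under its private message. We avoid the second cost by sending the private message with a Schalkwijk--Kailath recursion \cite{SK}. The rate of such a recursion is set by its unstable modes \cite{Elia}, and additional noise only increases its amplitude. Here the increase is an echo of the other user's signal, which the other transmitter knows. Binning as in \cite{GP,Costa} prevents the echo from consuming power.

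Several ingredients come from earlier work. Block Markov encoding with backward decoding, and analog forwarding of interference, are both used in \cite{ST}. The shape of the private covariance is that of \cite{TT,KV,AAW}. Schalkwijk--Kailath coding has been combined with known interference in \cite{MW} and with modulo operations in \cite{BS}, and modulated feedback recursions appear in \cite{Kramer}. Our coding argument follows the random binning method of \cite{YAG}.

Our second main result limits further improvement (Theorem \ref{thm:lower}). The outer bound of \cite{ST,AAW} can be loose by $0.694$ bits per stream, so no gap to that bound can grow sublinearly in the number of streams. The proof adapts to the IC the converse for broadcast channels with feedback of \cite{EG,OL}.

Our third main result is that the new inner and outer bounds meet at high signal-to-noise ratio (SNR), for square invertible channel matrices and generic exponents (Theorem \ref{thm:high}). This refines the generalized degrees of freedom (GDoF) region of \cite{AAW} from accuracy $o(\log\mathsf{SNR})$ to accuracy $o(1)$. It is new even for the symmetric SISO capacity under weak interference, where the gap of \cite{ST} does not vanish.

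Section II gives the model. Section III states the results that hold at every SNR, and Section IV treats high SNR. Section V concludes. The longer proofs are in Appendices A--D.

\section{Channel Model and Preliminaries}
Throughout, $\{i,j\}=\{1,2\}$, logarithms are to base 2, and $x^+=\max(x,0)$. Gaussian vectors are circularly symmetric, and \emph{standard} means $\mathsf{CN}(0,I)$. We write $A\preceq B$ when $B-A$ is positive semi-definite (p.s.d.). Differential and discrete entropy are denoted by $h$ and $\mathsf H$.

Transmitter $\mathsf T_i$ has $M_i$ antennas and receiver $\mathsf D_i$ has $N_i$. The link from $\mathsf T_k$ to $\mathsf D_l$ is a fixed matrix $G_{kl}=\sqrt{\rho_{kl}}H_{kl}\in\mathbb C^{N_l\times M_k}$, known to all nodes. The outputs are
\begin{equation}
Y_i[t]=G_{ii}X_i[t]+G_{ji}X_j[t]+Z_i[t],
\end{equation}
with independent standard Gaussian noises. The messages $W_1,W_2$ are independent and uniform, $X_i[t]$ is a function of $(W_i,Y_i^{t-1})$, and $\mathsf D_i$ estimates $W_i$ from $Y_i^n$. The power constraint is
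\[
\frac1n\sum_{t=1}^n\mathbb E\,X_i[t]X_i[t]^\dagger\in\mathcal K_i .
\]
Here $\mathcal K_i$ is any compact set of p.s.d.\ matrices such that $0\preceq K'\preceq K\in\mathcal K_i$ implies $K'\in\mathcal K_i$. Total power, per-antenna and covariance constraints are all of this form. The capacity region $\CFB$ is the closure of the set of rate pairs achievable with vanishing average error probability.

All rate regions lie in the nonnegative quadrant. For a region $\mathcal R$, let
\[
\mathcal R-(\gamma_1,\gamma_2)=\{((R_1-\gamma_1)^+,(R_2-\gamma_2)^+):(R_1,R_2)\in\mathcal R\}.
\]
Our gaps are expressed through
\begin{equation}
d_i=\rank G_{ii},\qquad r_i=\min(d_i,\rank G_{ij}),\qquad g_i=\max(d_i,r_j).
\end{equation}
Note that $g_i\le N_i$ and $g_i\le\max_k\min(M_k,N_k)$.

A p.s.d.\ matrix $K=\left[\begin{smallmatrix}K_1&K_{12}\\K_{21}&K_2\end{smallmatrix}\right]$ is \emph{admissible} if $K_i\in\mathcal K_i$ for both users. For Gaussian inputs with covariance $K$, let $K_{i|j}=\Cov(X_i|X_j)$ and
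\begin{align}
a_i(K)&=I(X_1,X_2;Y_i)=\log\det\big(I+[G_{1i}\ G_{2i}]K[G_{1i}\ G_{2i}]^\dagger\big),\\
c_i(K)&=I(X_i;Y_j|X_j)=\log\det\big(I+G_{ij}K_{i|j}G_{ij}^\dagger\big),\\
p_i(K)&=I(X_i;Y_i|X_j,Y_j)=\log\det\big(I+K_{i|j}(G_{ii}^\dagger G_{ii}+G_{ij}^\dagger G_{ij})\big)-c_i(K).
\end{align}

\section{Capacity Region of MIMO IC with Feedback}
We begin with the outer bound. Let $\Ro(K)$ consist of the pairs that satisfy, for both choices of $(i,j)$,
\begin{equation}\label{eq:outer}
R_i\le a_i(K),\qquad R_i\le c_i(K)+p_i(K),\qquad R_1+R_2\le a_i(K)+p_j(K).
\end{equation}
Let $\Ro$ be the union of these regions over admissible $K$.

\begin{theorem}\label{thm:outer}
Every $(R_1,R_2)\in\CFB$ lies in $\Ro(K)$ for some admissible $K$. If $G_{ji}$ is an invertible $m\times m$ matrix, then for the same $K$
\begin{equation}\label{eq:epi}
R_i+m\log\big(u_j2^{R_j/m}+v_j\big)\le a_i(K),
\end{equation}
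where, with $D_j=(G_{jj}^\dagger G_{jj}+G_{ji}^\dagger G_{ji})^{1/2}$,
\[
u_j=\bigg(\frac{\det G_{ji}^\dagger G_{ji}}{\det D_j^2}\bigg)^{1/m},\qquad
v_j=\bigg(\frac{\det G_{jj}^\dagger G_{jj}}{\det D_j^2}\bigg)^{1/m}.
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:outer}.
\end{proof}
The inequalities \eqref{eq:outer} are those of \cite{ST,AAW}, written for a general input covariance. The addition is \eqref{eq:epi}.

For the inner bound, take independent standard Gaussian vectors $U,\xi_1,\xi_2$ and put
\begin{equation}\label{eq:inputs}
X_i=L_iU+B_i\xi_i,\qquad\text{where }\ \bar K_i=L_iL_i^\dagger+B_iB_i^\dagger\in\mathcal K_i .
\end{equation}
For these inputs let $\bar a_i=I(X_1,X_2;Y_i)$, and define
\[
\mathbf H_i=G_{ii}B_i,\qquad \mathbf G_i=G_{ij}B_i,\qquad \bar c_i=\log\det(I+\mathbf G_i^\dagger\mathbf G_i).
\]
Private information will be confined to the range $\mathcal S_i$ of $(I+\mathbf G_i^\dagger\mathbf G_i)^{-1}\mathbf H_i^\dagger$, whose dimension is at most $d_i$. Choose an orthonormal basis $(o_{ik})_k$ of $\mathcal S_i$ for which the vectors $\mathbf G_io_{ik}$ are mutually orthogonal. Set $x_{ik}=\|\mathbf G_io_{ik}\|^2$ and $\mathbf h_{ik}=\mathbf H_io_{ik}$. At most $r_i$ of the $x_{ik}$ are nonzero. For $\lambda_1,\lambda_2\ge0$, define
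\begin{align}
\delta_i&=\sum_k\log\big(1+\min(x_{ik},\lambda_i)\big),\\
\Pi_i&=\log\det\Big(I+\sum_{k:\,x_{ik}>\lambda_i}\frac{\lambda_i}{1+x_{ik}}\,\mathbf h_{ik}\mathbf h_{ik}^\dagger+\sum_{k:\,x_{ik}\le\lambda_i}\frac{1}{1+\lambda_j}\,\mathbf h_{ik}\mathbf h_{ik}^\dagger\Big).\label{eq:Pi}
\end{align}
We always have $0\le\delta_i\le\bar c_i\le\bar a_j$.

\begin{theorem}\label{thm:inner}
For any inputs \eqref{eq:inputs} and any $\lambda_1,\lambda_2\ge0$, the region $\CFB$ contains every pair that satisfies, for both choices of $(i,j)$,
\begin{align}
R_i&\le\bar a_i-\delta_j,\label{eq:in1}\\
R_j&\le\bar c_j-\delta_j+\Pi_j,\label{eq:in2}\\
R_1+R_2&\le\bar a_i-\delta_j+\Pi_j.\label{eq:in3}
\end{align}
\end{theorem}
\begin{proof}
See Appendix \ref{app:inner}.
\end{proof}

The parameter $\lambda_i$ is the level of private interference that user $i$ causes, and $\Pi_i$ is its private rate. The essential point is that the first sum in \eqref{eq:Pi} does not involve $\lambda_j$. Comparing the two bounds gives our first main result.

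\begin{theorem}\label{thm:gap}
For all antenna numbers, channel matrices and constraint sets,
\begin{equation}
\Ro-(g_1,g_2)\ \subseteq\ \CFB\ \subseteq\ \Ro .
\end{equation}
In particular, the capacity region is known to within $\max_k\min(M_k,N_k)$ bits per user, and to within one bit for the SISO IC.
\end{theorem}
\begin{proof}
The second inclusion is in Theorem \ref{thm:outer}. The first is proved in Appendix \ref{app:gap}.
\end{proof}

The scheme of \cite{AAW} uses inputs of covariance $I_{M_i}$, so we read its result as one for the constraint $K_i\preceq I$. (Under $\tr K_i\le1$ its inner bound can fail, for example when the cross links are zero and $H_{ii}=I_N$ with $N\ge5$.) The explicit region called $\Ro(0)$ there is our $\Ro(I)$, and it is shown there to be achievable up to $N_1+N_2$ bits per user. Theorem \ref{thm:gap} reduces this to $g_i\le N_i$ bits. It also removes the further loss of $N_i$ bits on the converse side, because it compares directly with $\Ro$.

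One may ask whether the gap to $\Ro$ could be independent of the number of antennas, or whether user $i$ could lose only $\min(M_i,N_i)$ bits. Neither is possible.

\begin{theorem}\label{thm:lower}
Let $(M_1,N_1,M_2,N_2)=(1,m,m,m)$, with the constraints $K_i\preceq I$. If $\Ro-(\gamma_1,\gamma_2)\subseteq\CFB$ for all channels of this size, then
\begin{equation}\label{eq:golden}
2^{\gamma_1/m}\ge1+2^{-\gamma_2/m}.
\end{equation}
Hence $\max(\gamma_1,\gamma_2)\ge m\log\frac{1+\sqrt5}{2}>0.694\,m$, and $(\gamma_1,\gamma_2)=(1,m)$ is impossible for $m\ge2$.
\end{theorem}
\begin{proof}
Take $G_{11}=0$, $G_{21}=\sqrt L\,I$ and $G_{22}=L\,I$. At $K=I$ we have
\[
a_1=m\log(1+L),\qquad p_2=m\log\Big(1+\frac{L^2}{1+L}\Big).
\]
Since $c_1$ and $a_2$ tend to infinity with $\|G_{12}\|$, we can choose $G_{12}$ so that $(a_1,p_2)\in\Ro(I)$. For large $L$ the pair $(a_1-\gamma_1,p_2-\gamma_2)$ is then positive and lies in $\CFB$. Every admissible $K$ has $a_1(K)\le m\log(1+L)$. Thus \eqref{eq:epi}, with $u_2=1/(1+L)$ and $v_2=L/(1+L)$, gives
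\[
2^{\gamma_1/m}\ge\frac{1+L+L^2}{(1+L)^2}\,2^{-\gamma_2/m}+\frac{L}{1+L}.
\]
Letting $L\to\infty$ proves \eqref{eq:golden}.
\end{proof}
For these antenna numbers Theorem \ref{thm:gap} gives a gap of at most $m$. So the best constant per stream for the gap to $\Ro$ lies between $0.694$ and $1$.

\section{High-SNR Capacity Region of MIMO IC with Feedback}
In this section all nodes have $m$ antennas, the matrices $H_{kl}$ are fixed and invertible, and the constraint is $\tr K_i\le1$. The link strengths satisfy $\log\rho_{kl}/\log\mathsf{SNR}\to\alpha_{kl}>0$ as $\mathsf{SNR}\to\infty$. Define
\[
\omega_{kl}=\frac{\rho_{kl}}{m}\,|\det H_{kl}|^{2/m},\qquad
\varphi_j(R)=m\log\frac{\omega_{jj}+\omega_{ji}2^{R/m}}{\omega_{jj}+\omega_{ji}} .
\]
Let $\mathcal R_\infty$ consist of the pairs that satisfy, for both choices of $(i,j)$,
\begin{equation}\label{eq:Rinf}
R_i\le m\log(\omega_{ii}+\omega_{ij}),\qquad R_i+\varphi_j(R_j)\le m\log(\omega_{ii}+\omega_{ji}).
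\end{equation}

\begin{theorem}\label{thm:high}
Suppose that neither $\alpha_{11}$ nor $\alpha_{22}$ belongs to $\{\alpha_{12},\alpha_{21}\}$. Then there is $\varepsilon=\varepsilon(\mathsf{SNR})\to0$ such that
\[
\mathcal R_\infty-(\varepsilon,\varepsilon)\subseteq\CFB\qquad\text{and}\qquad\CFB-(\varepsilon,\varepsilon)\subseteq\mathcal R_\infty .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:high}.
\end{proof}

Under weak interference, the corners of the GDoF polygon are therefore rounded on the scale of a few bits, along the curves \eqref{eq:Rinf}. Setting $R_1=R_2$ in \eqref{eq:Rinf} gives the largest symmetric rate $C_{\rm sym}$.

\begin{corollary}
Let $\omega_{11}=\omega_{22}=\omega_d$ and $\omega_{12}=\omega_{21}=\omega_c$, with exponents $1$ and $\alpha$ respectively. Then
\[
C_{\rm sym}=\begin{cases}m\log\omega_d-\frac m2\log\omega_c+o(1),&0<\alpha<1,\\[2pt] \frac m2\log\omega_c+o(1),&\alpha>1.\end{cases}
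\]
\end{corollary}
For $m=1$, the case $\alpha>1$ was observed in \cite{ST}. For $\alpha=1/2$, the scheme of \cite{ST} stays about half a bit below the outer bound. The corollary shows that this half bit can be recovered.

\section{Conclusions}
We have determined the capacity region of the MIMO IC with feedback to within one bit per stream. For square invertible channels with generic exponents, we have determined it to within a vanishing gap. Both results use a private stream whose rate, along directions with a strong cross link, does not depend on the residual interference.

We have not found the best constant for the gap to $\Ro$, which lies between $0.694$ and $1$ bit per stream. The vanishing-gap result also leaves open non-square channels and coinciding exponents.

\appendices
\section{Proof of Theorem \ref{thm:outer}}\label{app:outer}
Let $K$ be the time-averaged second-moment matrix of the inputs of a code. We omit the $o(n)$ terms from Fano's inequality. We use the fact that Gaussian vectors maximize entropy and conditional entropy for given second moments, also after averaging over time.

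First, $nR_i\le h(Y_i^n)-nh(Z_i)\le na_i(K)$. Next,
\begin{equation}\label{eq:cut}
nR_i\le I(W_i;Y_1^n,Y_2^n|W_j)=h(Y_j^n|W_j)+h(Y_i^n|Y_j^n,W_j)-nh(Z_1,Z_2).
\end{equation}
Since $X_j[t]$ is a function of $(W_j,Y_j^{t-1})$,
\begin{align*}
h(Y_j^n|W_j)&\le\sum_th(Y_j[t]\,|\,X_j[t])\le n\big(c_i(K)+h(Z_j)\big),\\
h(Y_i^n|Y_j^n,W_j)&\le\sum_th(Y_i[t]\,|\,X_j[t],Y_j[t])\le n\big(p_i(K)+h(Z_i)\big).
\end{align*}
This gives $R_i\le c_i(K)+p_i(K)$. Adding $nR_j\le h(Y_j^n)-h(Y_j^n|W_j)$ to \eqref{eq:cut} gives $R_1+R_2\le a_j(K)+p_i(K)$.

For \eqref{eq:epi}, let $\mathcal H_t=(W_i,Y_1^{t-1},Y_2^{t-1})$, which determines $X_i[t]$. Given $\mathcal H_t$, the pair of outputs at time $t$ has a sufficient statistic for $X_j[t]$ of the form $D_jX_j[t]+Z$, with $Z$ standard. Hence
\[
nR_j\le I(W_j;Y_1^n,Y_2^n|W_i)=\sum_ts_t,\qquad s_t=h(D_jX_j[t]+Z\,|\,\mathcal H_t)-m\log\pi e .
\]
Given $\mathcal H_t$, the vector $G_{ji}X_j[t]+Z_i[t]$ has the same law as $G_{ji}D_j^{-1}(D_jX_j[t]+Z)+Z'$. Here $Z'$ is independent Gaussian with covariance $I-G_{ji}D_j^{-2}G_{ji}^\dagger$, whose determinant is $v_j^m$. Also $|\det G_{ji}D_j^{-1}|^2=u_j^m$.

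The entropy power inequality in $\mathbb C^m$ says that $2^{h(\cdot)/m}$ is superadditive over independent summands. The function $f(s)=m\log(u_j2^{s/m}+v_j)$ is convex and increasing. Together these facts give $h(Y_i[t]\,|\,\mathcal H_t)\ge f(s_t)+m\log\pi e$. Therefore
\[
nR_i\le h(Y_i^n)-\sum_th(Y_i[t]\,|\,\mathcal H_t)\le na_i(K)-nf(R_j).
\]
Finally, the admissible $K$ form a compact set and all the bounds are upper semicontinuous in $K$, so we may pass to the limit. \hfill$\blacksquare$

\section{Proof of Achievability for Theorem \ref{thm:inner}}\label{app:inner}
We first describe a reference process of length $T$ and prove two entropy bounds for it. We then turn the process into a code. In the first two steps, unprimed symbols refer to user $i$ and primed symbols to user $j$. We write $H,G$ for $\mathbf H_i,\mathbf G_i$.

\subsection{The reference process}
For $t=1,\dots,T$, the inputs are given by \eqref{eq:inputs} with i.i.d.\ vectors $U_t,\xi_t,\xi_t'$. Split $\xi_t$ into three groups of orthonormal coordinates:
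\begin{itemize}
\item $\xi_t^\rs$, along the $o_k$ with $x_k>\lambda$;
\item $\xi_t^\rw$, along the $o_k$ with $x_k\le\lambda$;
\item $\xi_t^\ro$, along $\mathcal S^\perp$.
\end{itemize}
Split the columns of $H$ and $G$ accordingly, and write $\xi_t^\rc=(\xi_t^\ro,\xi_t^\rs)$. Put
\[
P=\diag\Big(\frac1{1+x_k}\Big)_{x_k>\lambda},\qquad\Gamma=(\lambda P)^{1/2},\qquad F=H_\rs\Gamma,\qquad A=(I+F^\dagger F)^{1/2}.
\]
Knowing $U_t$, the transmitter obtains $S_t=G'\xi_t'+Z_t$ from its feedback. Let $Q=(\zeta,\zeta')$ be two independent phases, uniform on the unit circle. Starting from an independent standard Gaussian vector $e_1$, define
\begin{equation}\label{eq:SK}
e_{t+1}=\zeta A^{-1}(e_t-F^\dagger S_t),\qquad V_t=\big(\xi_t^\ro,\ \xi_t^\rs-\Gamma e_t\big).
\end{equation}
The recursion affects only the auxiliary variable $V_t$, so the channel inputs remain i.i.d. The common message will be carried by $V$, and the private message by $\Theta=(e_1,\xi_1^\rw,\dots,\xi_T^\rw)$. A symbol without a time index stands for the whole sequence. After time $t$ the transmitter knows
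\[
\cF_t=(Q,U,\Theta,\xi_1,\dots,\xi_t,Y_1,\dots,Y_t).
\]

Write $e_t=\hat e_t+\check e_t$, where $\hat e$ is the response to $(e_1,Z)$ and $\check e$ is the response to $G'\xi'$. Since $A^{-1}(I+F^\dagger F)A^{-1}=I$, we have
\begin{equation}\label{eq:unit}
\Cov(\hat e_t|Q)=I\quad\text{for all }t.
\end{equation}

Let $J=\bar c-\delta$. The columns of $[G_\rs\ G_\rw]$ are orthogonal, so $I(\xi_t^\ro;S_t')=\bar c-\sum_k\log(1+x_k)$. Hence
\begin{equation}\label{eq:J}
J=I(\xi_t^\ro;S_t')+\sum_{x_k>\lambda}\log\frac{1+x_k}{1+\lambda}.
\end{equation}
If $J=0$, then the group $\rs$ is empty and $G_\ro=0$. In that case we regard $\xi^\ro$ as part of $U$, which changes none of the rates. Thus either $J>0$ or $V$ is void.

\subsection{Two entropy bounds}
\begin{lemma}\label{lem:common}
For every $t$, $\ h(\xi_t^\rc)-h(V_t|\cF_t')\ge J$.
\end{lemma}
\begin{proof}
The other transmitter knows $\check e_t$ and $S_t'=G\xi_t+Z_t'$, so
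\[
h(V_t|\cF_t')\le h(\xi_t^\ro|S_t')+h(\xi_t^\rs-\Gamma\hat e_t\,|\,S_t',\xi_t^\ro,Q).
\]
By orthogonality of the columns, $\Cov(\xi_t^\rs|S_t',\xi_t^\ro)=P$. The vector $\hat e_t$ is independent of $(\xi_t,Z_t')$. By \eqref{eq:unit}, the last entropy is therefore $\log\det(\pi e(1+\lambda)P)$. Now use \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:private}
With $\sigma=1+\lambda'$,
\[
I(\Theta;Y,V,V'\,|\,Q,U)\ge T\,\Pi-d_i\log\sigma .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: cancelling the known interference.} Define
\[
\tilde S_t=S_t-[G_\ro'\ G_\rs']V_t'=G_\rs'\Gamma'e_t'+G_\rw'\xi_t'^{\,\rw}+Z_t .
\]
Let $\tilde e$ obey the recursion \eqref{eq:SK} with $\tilde S$ in place of $S$, and with $\tilde e_1=e_1$. Both $S-\tilde S$ and $e-\tilde e$ are functions of $(Q,V')$. So from $(Q,U,Y,V,V')$ one can compute $\xi^\ro$ and
\begin{equation}\label{eq:obs}
\tilde V_t=\xi_t^\rs-\Gamma\tilde e_t,\qquad\tilde Y_t=H_\rs\xi_t^\rs+H_\rw\xi_t^\rw+\tilde S_t .
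\end{equation}
It suffices to bound $I(\Theta;\tilde V,\tilde Y|Q,\xi^\ro)$. Given $Q$ the system is linear, and $\xi^\ro$ is independent of its other inputs, so we may set $\xi^\ro=0$.

Splitting $e'=\hat e'+\check e'$ gives
\[
\tilde S_t=\nu_t+\sum_{s<t}\zeta'^{\,t-s}C_{ts}\xi_s,\qquad\nu_t=G_\rs'\Gamma'\hat e_t'+G_\rw'\xi_t'^{\,\rw}+Z_t,
\]
where the matrices $C_{ts}$ do not depend on $Q$. The process $\nu$ is independent of $(\xi,e_1)$. By \eqref{eq:unit} and the orthogonality of the columns of $[G_\rs'\ G_\rw']$, we have $\Cov(\nu_t|Q)\preceq\sigma I$.

By circular symmetry, the law of the sequence $(\zeta'^{-t}\nu_t)_t$ does not depend on $Q$. Expanding this sequence in its innovations, we can write
\begin{equation}\label{eq:model}
\tilde S_t=\eta_t+\sum_{s<t}\zeta'^{\,t-s}\big(E_{ts}\eta_s+C_{ts}\xi_s\big).
\end{equation}
Here the $\eta_t$ are independent Gaussian vectors with $I\preceq\Cov(\eta_t)\preceq\sigma I$, independent of $(\xi,e_1)$. Neither their law nor the matrices $E_{ts}$ depend on $Q$.

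\emph{Step 2: removing the memory.} Fix $\zeta$. Equations \eqref{eq:obs} and \eqref{eq:model} define a Gaussian model for every complex number $\zeta'$. Given $\Theta$, the map $(\xi_t^\rs,\eta_t)_t\mapsto(\tilde V_t,\tilde Y_t)_t$ is triangular with unit diagonal. Hence $h(\tilde V,\tilde Y|\Theta)$ does not depend on $\zeta'$.

On the other hand, $(\tilde V,\tilde Y)$ is the image of a standard Gaussian vector under a matrix $M(\zeta')$ with polynomial entries. By the Cauchy--Binet formula, $\det MM^\dagger$ is a sum of squared moduli of polynomials in $\zeta'$, so its logarithm is subharmonic. Consequently the average of $I(\Theta;\tilde V,\tilde Y)$ over $|\zeta'|=1$ is at least its value at $\zeta'=0$. We may therefore assume that $\tilde S_t=\eta_t$.

\emph{Step 3: the memoryless model.} Now $\eta_t$ is independent of $\tilde e_t$, and induction gives $\Cov(\tilde e_t)\preceq\sigma I$. Consider the observations
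\[
O_t=\tilde Y_t-H_\rs\tilde V_t=H_\rw\xi_t^\rw+F\tilde e_t+\eta_t .
\]
The noise $F\tilde e_t+\eta_t$ is independent of $\xi^\rw$ and has covariance at most $\sigma(I+FF^\dagger)$. Since the $\xi_t^\rw$ are independent,
\begin{equation}\label{eq:white}
I(\xi^\rw;O)\ge\sum_tI(\xi_t^\rw;O_t)\ge T\log\frac{\det(I+FF^\dagger+\sigma^{-1}H_\rw H_\rw^\dagger)}{\det(I+FF^\dagger)}.
\end{equation}
Eliminating $\eta_t$ from the recursion gives
\[
\tilde e_{t+1}=\zeta A\tilde e_t-\zeta A^{-1}F^\dagger(O_t-H_\rw\xi_t^\rw).
\]
Thus $\tilde e_{T+1}$ equals $(\zeta A)^Te_1$ plus a function of $(O,\xi^\rw)$, where $T$ is an exponent. It follows that
\[
h(e_1|O,\xi^\rw)\le h(\tilde e_{T+1})-T\log\det A^2 .
\]
The dimension of $e_1$ is at most $d_i$, so
\begin{equation}\label{eq:seed}
I(e_1;O|\xi^\rw)\ge T\log\det(I+FF^\dagger)-d_i\log\sigma .
\end{equation}
The sum of \eqref{eq:white} and \eqref{eq:seed} is the claimed bound.
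\end{proof}

\subsection{The code}
We restore the user indices, so that $V_{i,t}$ is user $i$'s variable at time $t$.

\begin{lemma}\label{lem:code}
Let $R_i=R_{ic}+R_{ip}$. The pair $(R_1,R_2)$ lies in $\CFB$ if, for both choices of $(i,j)$,
\begin{equation}\label{eq:split}
0\le R_{ic}\le J_i,\qquad0\le R_{ip}\le\Pi_i,\qquad R_i+R_{jc}\le\bar a_i-\delta_j .
\end{equation}
\end{lemma}
\begin{proof}
Scale all rates down slightly. Then $R_{ic}<J_i$ unless $V_i$ is void, and $R_{ip}<\Pi_i$ unless $R_{ip}=0$. The last inequality in \eqref{eq:split} is strict unless $R_i=0$, in which case $\mathsf D_i$ has nothing to decode. By Lemma \ref{lem:private}, we can fix $T$ so that
\[
TR_{ip}<I(\Theta_i;Y_i,V_1,V_2|Q,U)\qquad\text{whenever }R_{ip}>0 .
\]

Let $[V]$ denote $V$ quantized to a dyadic grid of mesh $\Delta$. Given $Q$, the reference process is Gaussian. The conditional covariances of the $V$'s used below are nonsingular and continuous in $Q$. So for $V$ of complex dimension $k$, we have $\mathsf H([V]\,|\,\cdot)+2k\log\Delta\to h(V|\,\cdot)$ as $\Delta\to0$. Mutual informations involving $[V]$ converge as well. We take $\Delta$ and $\epsilon>0$ small, and put
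\[
\tilde R_{i,t}=\mathsf H([V_{i,t}]\,|\,\cF_{i,t-1})-R_{ic}-\epsilon .
\]
Note that $h(V_{i,t}|\cF_{i,t-1})=h(\xi_{i,t}^\rc)$. If $V_i$ is void, all steps and rates concerning it are omitted.

We use two standard facts. Let $(V,C)^n$ be i.i.d., with $V$ discrete and of finite entropy, and let $\phi$ be a uniformly random function into $2^{nR}$ values.
\begin{itemize}
\item[(a)] If $R<\mathsf H(V|C)$, then $\phi(V^n)$ is uniform and independent of $(\phi,C^n)$, up to $o(1)$ in total variation.
\item[(b)] If $R>\mathsf H(V|C)$, then $V^n$ can be recovered from $(\phi,C^n,\phi(V^n))$ with error probability $o(1)$.
\end{itemize}
These are the leftover hash lemma and the Slepian--Wolf theorem; see \cite{YAG} for their joint use. Their proofs need only the law of large numbers for $-\log p(V|C)$, so $C$ may be continuous.

\emph{Codebooks.} Transmission takes place in $\ell$ frames. A frame has $T$ blocks of $n$ channel uses, and imitates $n$ independent copies of the reference process. At the start of a frame, both transmitters know an index $w_0\in[2^{nTR_0}]$. Here $R_0$ is a large constant, and $w_0=1$ in the first frame. In each frame, user $i$ sends a private message $w_{ip}\in[2^{nTR_{ip}}]$ and common messages $w_{ic,t}\in[2^{nR_{ic}}]$ for $t\le T$.

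The following objects are drawn independently for each frame and revealed to all nodes:
\begin{itemize}
\item i.i.d.\ phases $Q^n$, and i.i.d.\ codewords $U^n(w_0)$ and $\Theta_i^n(w_0,w_{ip})$;
\item for each $(i,t,w_0)$, a random function $\phi_{i,t,w_0}$ from the sequences $[V_{i,t}]^n$ to $[2^{nR_{ic}}]\times[2^{n\tilde R_{i,t}}]$;
\item uniform indices $f_{i,t}\in[2^{n\tilde R_{i,t}}]$;
\item a random function $\psi$ from the triples $(w_0,[V_1]^n,[V_2]^n)$ to $[2^{nTR_0}]$.
\end{itemize}

\emph{Encoding.} Before block $t$, transmitter $i$ knows $e_{i,t}^n$. It draws $(\xi_{i,t}^\rc)^n$ from the standard Gaussian law conditioned on
\begin{equation}\label{eq:bin}
\phi_{i,t,w_0}([V_{i,t}]^n)=(w_{ic,t},f_{i,t}),
\end{equation}
or arbitrarily if this event is empty. It then sends \eqref{eq:inputs}.

Compare this with the \emph{ideal} system, in which $(\xi_{i,t}^\rc)^n$ is drawn without conditioning and \eqref{eq:bin} \emph{defines} $(w_{ic,t},f_{i,t})$. The two systems differ only in the conditional law of these indices given the past. In the ideal system, the law of $V_{i,t}$ given the past of both users depends only on $\cF_{i,t-1}$. Applying (a) at each of the $2T$ steps shows that the two systems are within $o(1)$ in total variation. We may therefore compute error probabilities in the ideal system. There the frame consists of exact i.i.d.\ copies of the reference process, independent of the random functions.

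\emph{Decoding at the transmitters.} By Lemma \ref{lem:common} and $R_{ic}<J_i$, we have $\tilde R_{i,t}>\mathsf H([V_{i,t}]\,|\,\cF_{j,t})$. By (b), $\mathsf T_j$ recovers $[V_{i,t}]^n$ from $f_{i,t}$. Both transmitters then use $\psi(w_0,[V_1]^n,[V_2]^n)$ as the index of the next frame.

After the last frame, the final index is sent by time division to each receiver with $R_i>0$. This is possible because $\bar a_i>0$, so some link into $\mathsf D_i$ has positive capacity. It takes $O(nT)$ channel uses, which is negligible for large $\ell$.

\emph{Backward decoding at the receivers.} Suppose that $\mathsf D_i$ knows the index of the next frame. Put
\begin{align*}
I_1&=I(U,\Theta_i;Y_i|Q),\\
I_2&=I(\Theta_i;Y_i,[V_1],[V_2]\,|\,Q,U),\\
\mathsf H_0&=\mathsf H([V_1],[V_2]\,|\,Q,U,\Theta_i,Y_i).
\end{align*}
The receiver looks for a tuple $(w_0,w_{ip},v_1,v_2)$ that reproduces the next index and all the $f_{k,t}$, and that is typical. Typical means that the three information densities with means $nI_1$, $nI_2$ and $n\mathsf H_0$ are within $n\epsilon$ of those means. The true tuple qualifies with probability tending to one, and it determines the common messages through \eqref{eq:bin}. There are three kinds of wrong tuple.

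\begin{enumerate}
\item \emph{Only $w_{ip}$ is wrong.} The expected number that qualify is at most $2^{n(TR_{ip}-I_2+\epsilon)}$. This tends to zero by the choice of $T$. If $R_{ip}=0$ there is no such tuple.
\item \emph{The index $w_0$ is right and $(v_1,v_2)$ is wrong.} The expected number is at most $2^{n(TR_{ip}+\mathsf H_0+\epsilon-TR_0)}$, which tends to zero for large $R_0$.
\item \emph{The index $w_0$ is wrong.} The corresponding codewords, binning functions and values of $\psi$ are independent of the true ones. The factor $2^{nTR_0}$ for the choice of $w_0$ cancels the probability of matching the next index. So the expected number is at most
\[
2^{n(TR_{ip}-I_1+\mathsf H_0+2\epsilon-\sum_{k,t}\tilde R_{k,t})}.
\]
\end{enumerate}
For small $\Delta$ and $\epsilon$, the last exponent is negative provided that
\begin{equation}\label{eq:need}
T(R_i+R_{jc})<I_1+h(\xi_i^\rc)+h(\xi_j^\rc)-h(V_i,V_j|Q,U,\Theta_i,Y_i).
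\end{equation}
Given $(Q,U,\Theta_i,Y_i)$, the map $\xi_i^\rc\mapsto V_i$ is triangular with unit diagonal. The last entropy in \eqref{eq:need} therefore equals $h(\xi_i^\rc|Q,U,\Theta_i,Y_i)+h(V_j|\cF_{i,T})$. By Lemma \ref{lem:common}, the right side of \eqref{eq:need} is
\[
I(U,\Theta_i,\xi_i^\rc;Y_i|Q)+h(\xi_j^\rc)-h(V_j|\cF_{i,T})\ \ge\ T(\bar a_i-\bar c_j)+TJ_j=T(\bar a_i-\delta_j).
\]
So \eqref{eq:need} holds. Up to the first error, the index $w_0$ of a frame is independent of that frame's randomness. A union bound over the $\ell$ frames shows that the total error probability vanishes as $n\to\infty$.

\emph{Power.} A transmitter sends zeros in any block whose empirical covariance is not $\preceq(1+\epsilon)\bar K_i$. By the law of large numbers in the ideal system, this has vanishing probability. Appending a silent period of relative length $\epsilon$ makes the average covariance $\preceq\bar K_i$ surely. We can then fix all shared and local randomness to obtain a deterministic code. Letting $\ell\to\infty$ and $\epsilon\to0$ completes the proof.
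\end{proof}

To prove Theorem \ref{thm:inner}, take $R_{ip}=\min(R_i,\Pi_i)$ and $R_{ic}=(R_i-\Pi_i)^+$. Then \eqref{eq:in2} gives $R_{jc}\le J_j$, while \eqref{eq:in1} and \eqref{eq:in3} give $R_i+R_{jc}\le\bar a_i-\delta_j$. Lemma \ref{lem:code} applies. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:gap}}\label{app:gap}
Fix an admissible $K$ and write $a_i,c_i,p_i$ for its rates. The first lemma replaces $K$ by inputs that are conditionally independent. Let $\kappa=2(\sqrt2-1)$.

\begin{lemma}\label{lem:corr}
There are inputs \eqref{eq:inputs} with $\bar K_i=K_i$, $B_iB_i^\dagger=K_{i|j}$ and $\bar a_i\ge a_i-d_i\log(1/\kappa)$.
\end{lemma}
\begin{proof}
Use canonical coordinates. Gaussian inputs of covariance $K$ can be written as $X_i=K_i^{1/2}O_i\chi_i$, with $O_i$ unitary and $\chi_i$ standard. The only correlations between $\chi_1$ and $\chi_2$ are $\mathbb E\,\chi_{1k}\chi_{2k}^*=\varrho_k\in[0,1]$, and
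\[
K_{i|j}=K_i^{1/2}O_i\diag(1-\varrho_k^2)O_i^\dagger K_i^{1/2}.
\]
Unpaired coordinates have $\varrho_k=0$. Replace $\chi_{ik}$ by $\varrho_kU_k+(1-\varrho_k^2)^{1/2}\xi_{ik}$. This gives the stated $\bar K_i$ and $B_iB_i^\dagger$.

The covariance of the pair $(\chi_{1k},\chi_{2k})$ keeps its eigenvectors, and its eigenvalues change from $1\pm\varrho_k$ to $1\pm\varrho_k^2$. Since $\min_{0\le\varrho\le1}\frac{1+\varrho^2}{1+\varrho}=\kappa$, the new joint input covariance is $\succeq\kappa K$. So the old and new covariances $\Sigma,\bar\Sigma$ of $Y_i$ satisfy $\bar\Sigma\succeq\kappa\Sigma$.

Their quadratic forms agree on $\ker G_{ii}^\dagger$, which has codimension $d_i$. Thus $\Sigma^{-1/2}\bar\Sigma\Sigma^{-1/2}$ has at most $d_i$ eigenvalues below $1$, and each of them is at least $\kappa$.
\end{proof}

From now on we use these inputs. In particular $\bar c_i=c_i$.

\begin{lemma}\label{lem:loss}
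For $\lambda_1,\lambda_2\in[\frac12,1]$,
\[
\Pi_i-\delta_i\ge p_i-d_i-r_i\log\frac{1+\lambda_i}{2\lambda_i}.
\]
\end{lemma}
\begin{proof}
Drop the index $i$. Let $\Omega=I+\mathbf G^\dagger\mathbf G$, so that $p=\log\det(I+\mathbf H\Omega^{-1}\mathbf H^\dagger)$. Let $O$ be the matrix with columns $o_k$. By the definition of $\mathcal S$, we have $\Omega^{-1}\mathbf H^\dagger=OC$ for some $C$. Then $O^\dagger\mathbf H^\dagger=(O^\dagger\Omega O)C$ and $O^\dagger\Omega O=\diag(1+x_k)$, so
\begin{equation}\label{eq:galerkin}
\mathbf H\Omega^{-1}\mathbf H^\dagger=\mathbf HO(O^\dagger\Omega O)^{-1}O^\dagger\mathbf H^\dagger=\sum_k\frac{\mathbf h_k\mathbf h_k^\dagger}{1+x_k}.
\end{equation}
The function $\det(I+\sum_ky_k\mathbf h_k\mathbf h_k^\dagger)$ is affine in each $y_k$ and has nonnegative coefficients. Multiplying one $y_k$ by $\theta\le1$ therefore lowers its logarithm by at most $\log(1/\theta)$. Comparing \eqref{eq:Pi} with \eqref{eq:galerkin}, and using $1/(1+\lambda_j)\ge\frac12$, we get
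\[
p-\Pi\le\sum_{x_k>\lambda}\log\frac1\lambda+\sum_{x_k\le\lambda}\log\frac2{1+x_k}.
\]
After $\delta$ is added, each index with $x_k\le\lambda$ contributes exactly $1$. Each index with $x_k>\lambda$ contributes $1+\log\frac{1+\lambda}{2\lambda}$. There are at most $d_i$ indices in all, and at most $r_i$ of the second kind.
\end{proof}

Let $(R_1,R_2)\in\Ro(K)$ and $R_i'=(R_i-g_i)^+$. Since $3/(2\kappa)<2$,
\begin{equation}\label{eq:budget}
d_i\log\frac1\kappa+r_j\log\frac32\le g_i .
\end{equation}
At $\lambda_j=\frac12$ we have $\delta_j\le r_j\log\frac32$. Lemma \ref{lem:corr} and \eqref{eq:budget} then give $\bar a_i-\delta_j\ge a_i-g_i$, and we also know that $\bar a_i-\delta_j\ge0$. Hence $R_i'\le\bar a_i-\delta_j$ at $\lambda_j=\frac12$.

The quantity $\delta_j$ is continuous in $\lambda_j$ and does not depend on $\lambda_i$. For each $j$, let $\lambda_j$ be the largest number in $[\frac12,1]$ for which $R_i'\le\bar a_i-\delta_j$. Then $(R_1',R_2')$ satisfies \eqref{eq:in1}. Moreover, Lemmas \ref{lem:corr} and \ref{lem:loss}, together with \eqref{eq:budget} and \eqref{eq:outer}, give
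\begin{equation}\label{eq:sum}
\bar a_i-\delta_j+\Pi_j\ge a_i+p_j-g_i-g_j\ge(R_1-g_1)+(R_2-g_2).
\end{equation}

We next check \eqref{eq:in2}. It is trivial if $R_j'=0$, so assume that $R_j'=R_j-g_j$.
\begin{itemize}
\item If $\lambda_j=1$, Lemma \ref{lem:loss} gives $\bar c_j-\delta_j+\Pi_j\ge c_j+p_j-d_j\ge R_j'$.
\item If $\lambda_j<1$, then $R_i'>0$, since otherwise $\lambda_j=1$ would have been allowed. By maximality and continuity, $R_i-g_i=\bar a_i-\delta_j$. Now \eqref{eq:sum} gives $R_j'\le\Pi_j\le\bar c_j-\delta_j+\Pi_j$.
\end{itemize}

It remains to check \eqref{eq:in3}. If both $R_1'$ and $R_2'$ are positive, it is \eqref{eq:sum}. If $R_j'=0$, it follows from \eqref{eq:in1}. If $R_i'=0$, it follows from \eqref{eq:in2} and $\bar c_j\le\bar a_i$. By Theorem \ref{thm:inner}, $(R_1',R_2')\in\CFB$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:high}}\label{app:high}
All $o(1)$ terms below are uniform in the rates and in $K$. We take $\varepsilon\to0$ slowly enough to dominate them.

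\subsection{Converse}
The exponents of the two links into $\mathsf D_i$ differ. Let $\mathsf T_k$ be the stronger source and $\mathsf T_l$ the weaker. For every $\theta>0$, the covariance of $Y_i$ is at most
\[
I+(1+\theta)G_{ki}K_kG_{ki}^\dagger+(1+\theta^{-1})G_{li}K_lG_{li}^\dagger\ \preceq\ (1+\theta)\,G_{ki}\big(K_k+o(1)I\big)G_{ki}^\dagger .
\]
Since $\tr K_k\le1$, we have $\det(K_k+o(1)I)\le(1/m+o(1))^m$. Letting $\theta\to0$ slowly gives
\[
a_i(K)\le m\log(\omega_{ii}+\omega_{ji})+o(1).
\]
The exponents of the two links out of $\mathsf T_i$ also differ. Hence $D_i^{-2}=o(1)$ and $(\det D_i^2)^{1/m}=(1+o(1))\,m\,(\omega_{ii}+\omega_{ij})$. It follows that
\[
c_i(K)+p_i(K)=\log\det D_i^2+\log\det(D_i^{-2}+K_{i|j})\le m\log(\omega_{ii}+\omega_{ij})+o(1),
\]
and that $m\log(u_j2^{R/m}+v_j)=\varphi_j(R)+o(1)$.

By Theorem \ref{thm:outer}, every pair in $\CFB$ satisfies \eqref{eq:Rinf} up to $o(1)$. Put $R_i'=(R_i-\varepsilon)^+$. Then the first inequality in \eqref{eq:Rinf} holds exactly for $(R_1',R_2')$, and so does the second when $R_i'>0$. When $R_i'=0$, the first inequality for user $j$ gives $\varphi_j(R_j')\le m\log(1+\omega_{ji})$. This suffices because $\omega_{ii}\ge1$ at high SNR.

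\subsection{Achievability}
Take $L_i=0$ and $B_i=I/\sqrt m$ in Theorem \ref{thm:inner}. Then $\mathcal S_i=\mathbb C^m$, all the $x_{ik}$ tend to infinity, and
\[
\bar a_i=m\log(\omega_{ii}+\omega_{ji})+o(1),\qquad\bar c_i=m\log\omega_{ij}+o(1).
\]
Choose $\Lambda\to\infty$ smaller than every $x_{ik}$. Given $(R_1,R_2)\in\mathcal R_\infty$, put $R_i'=(R_i-\varepsilon)^+$. We will choose each $\lambda_j$ so that $R_j'$ satisfies \eqref{eq:in2} and
\begin{equation}\label{eq:cost}
\delta_j+(R_j'-\Pi_j)^+\le\varphi_j(R_j')+o(1).
\end{equation}

\noindent{\bf Case 1: $\alpha_{jj}<\alpha_{ji}$.} Take $\lambda_j=0$, so that $\delta_j=\Pi_j=0$. Then \eqref{eq:cost} holds because $\varphi_j(R)\ge R-o(1)$. Inequality \eqref{eq:in2} holds because $\bar c_j=m\log(\omega_{jj}+\omega_{ji})+o(1)$.

\noindent{\bf Case 2: $\alpha_{jj}>\alpha_{ji}$.} Let
\[
s=\det\big(\mathbf H_j(I+\mathbf G_j^\dagger\mathbf G_j)^{-1}\mathbf H_j^\dagger\big)^{1/m}=(1+o(1))\,\frac{\omega_{jj}}{\omega_{ji}}\to\infty .
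\]
Then $\varphi_j(R)=m\log(1+2^{R/m}/s)+o(1)$. Take
\[
\lambda_j=\min\{\Lambda,\ (2^{R_j'/m}-1)/s\}.
\]
This gives $\delta_j=m\log(1+\lambda_j)\le\varphi_j(R_j')+o(1)$. The second sum in \eqref{eq:Pi} is empty, so Minkowski's determinant inequality gives $\Pi_j\ge m\log(1+\lambda_js)$.

If $\lambda_j<\Lambda$, then $R_j'\le\Pi_j$, and both \eqref{eq:in2} and \eqref{eq:cost} follow. If $\lambda_j=\Lambda$, then
\[
\Pi_j-\delta_j\ge m\log s-m\log(1+1/\Lambda)=m\log s-o(1).
\]
This gives \eqref{eq:cost}. It also gives \eqref{eq:in2}, since $\bar c_j+m\log s=m\log(\omega_{jj}+\omega_{ji})+o(1)$.

Finally, \eqref{eq:in1} and \eqref{eq:in3} together say that
\[
R_i'+\delta_j+(R_j'-\Pi_j)^+\le\bar a_i .
\]
If $R_i'>0$, this follows from \eqref{eq:cost} and \eqref{eq:Rinf}. If $R_i'=0$, it follows from \eqref{eq:in2} and $\delta_j\le\bar c_j\le\bar a_i$. Hence $(R_1',R_2')\in\CFB$. \hfill$\blacksquare$

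\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{TT} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{KV} S. Karmakar and M. K. Varanasi, ``The capacity region of the MIMO interference channel and its reciprocity to within a constant gap,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Kramer} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{TY} L. V. Truong and H. Yamamoto, ``On the capacity of symmetric $M$-user Gaussian interference channels with feedback,'' arXiv:1807.10881.
\bibitem{ST} C. Suh and D. Tse, ``Feedback capacity of the Gaussian interference channel to within 2 bits,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011; arXiv:1005.3338.
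\bibitem{Sahai} A. Sahai, V. Aggarwal, M. Yuksel, and A. Sabharwal, ``Capacity of all nine models of channel output feedback for the two-user interference channel,'' arXiv:1104.4805.
\bibitem{Quintero} V. Quintero, S. M. Perlaza, I. Esnaola, and J.-M. Gorce, ``Approximate capacity region of the two-user Gaussian interference channel with noisy channel-output feedback,'' arXiv:1611.05322.
\bibitem{AAW} M. Ashraphijuo, V. Aggarwal, and X. Wang, ``On the capacity region and the generalized degrees of freedom region for the MIMO interference channel with feedback,'' arXiv:1212.4902.
\bibitem{JK} X. Jin and Y.-H. Kim, ``The approximate capacity of the MIMO relay channel,'' arXiv:1509.01931.
\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.
\bibitem{Elia} N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.
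\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol. 9, 1980.
\bibitem{Costa} M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.
\bibitem{MW} N. Merhav and T. Weissman, ``Coding for the feedback Gel'fand--Pinsker channel and the feedforward Wyner--Ziv source,'' arXiv:cs/0509039.
\bibitem{BS} A. Ben-Yishai and O. Shayevitz, ``The Gaussian channel with noisy feedback: Improving reliability via interaction,'' arXiv:1501.06671.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' arXiv:1203.0730.
\bibitem{EG} A. El Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{OL} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
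\end{thebibliography}
\end{document}
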